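\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\AA{\mathcal{A}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Nuts, Bolts and Washers: aperiodic tile sets for every irrational slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
This note determines which Sturmian lattices of irrational slope can be
forced by finitely many tiles: all of them. Akiyama, Hamada and Ito
treated the quadratic slopes, up to Galois conjugacy. For every
irrational $\alpha\in(0,1)$, computable or not, we give six explicit
tiles whose shapes alone force their Ammann bars to form a Sturmian
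lattice of slope exactly $\alpha$. Five of the tiles do not depend on
$\alpha$. The sixth is a pair of half-disks, and $\alpha$ is the
distance between them, up to an affine change of scale. We also show
that polygonal tiles, or tiles with connected interior, can force the
slope $\alpha$ if and only if $\alpha$ is computable, and that four
simple polygons are then enough.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A finite tile set is called \emph{aperiodic} when it has tilings and none
of them is invariant under a nonzero translation. Examples range from
Berger's Wang tiles \cite{Berger} to the monotiles of Smith, Myers,
Kaplan and Goodman-Strauss \cite{SMKGS}. On many of them one can draw
segments, the \emph{Ammann bars}, which line up in every tiling.
Gr\"unbaum and Shephard proposed to regard the lines as the primary
object and to look for tiles that force them \cite[p.~581]{GS}.

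Akiyama and Araki found such bars on the Smith Turtle \cite{AA}.
Akiyama, Hamada and Ito \cite{AHI,AHIfull} abstracted the resulting
pattern as a \emph{Sturmian lattice}. It consists of lines in three
directions with two gap sizes, and the frequency $\alpha$ of the larger
gap is its \emph{slope}. For each quadratic irrational $\alpha$ they
built a tile set, made of \emph{Nuts} and disconnected groups of
\emph{Bolts}, that forces the slope to be $\alpha$ or its Galois
conjugate \cite[Theorem~3]{AHI}. Their general bound for the number of
tiles is proportional to a quadratic unit attached to $\alpha$
\cite{AHIfull}. They point out that other irrational slopes lie outside
their framework, and they ask for small tile sets with good topological
properties. Kari, Labb\'e and Mostert \cite{KLM} constructed Wang tiles
with stripes of prescribed densities, again in a quadratic field. In
both works the slope is a root of an equation obtained by counting tiles.

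How far can one hope to go? Fernique and Sablik \cite{FS} proved that
the slope of a planar rhombus tiling can be enforced by colored weak
local rules exactly when it is computable. Moreover, there are only
countably many sets of Wang tiles. This suggests that the computable
numbers are the limit. They are not, as our main result
(Theorem~\ref{thm:main}) shows.
\begin{quote}\itshape
For every irrational $\alpha\in(0,1)$ there is an aperiodic set of six
tiles, with no matching rules, all of whose tilings carry a Sturmian
lattice of slope exactly $\alpha$.
\end{quote}

How can six tiles remember a real number? We measure the lattice instead
of counting its cells. Three Nuts force a Sturmian lattice with gaps
$20$ and $21$ and leave its slope free. If the slope is $\alpha$, the
lines stay close to equally spaced lines with gap $20+\alpha$. A single
Bolt, whose copies join into infinite rulers, imposes this mean gap. The
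rulers pass through holes in the Nuts, but they cannot pass through the
centers. We therefore put two eccentric \emph{Washers} in each hole, one
inside the other. By turning, they absorb any small displacement and no
large one. Nested eccentrics are a familiar adjusting device in
machinery, and here they let the tilings escape finite local complexity.
The proof is elementary and uses neither substitutions nor computation.

The Bolt is disconnected and the Washers are round. Our second result
(Theorem~\ref{thm:poly}) shows that neither feature can be avoided in
general, and gives a smaller tile set whenever they can.
\begin{quote}\itshape
An irrational slope can be forced by polygonal tiles, or by tiles with
connected interior, if and only if it is computable. In that case it is
forced by four simple polygons.
\end{quote}
In particular, every quadratic slope is separated from its conjugate by
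four topological disks. (For a few special slopes smaller sets are
known \cite{AA,AHIfull}.)

This second result owes more to earlier work. With no bound on the
number of tiles, computable slopes follow readily from the simulation
theorem of Durand, Romashchenko and Shen \cite{DRS} and Aubrun and
Sablik \cite{AS}, which Fernique and Sablik also use. The idea of
storing many Wang tiles in the rotations of one regular polygon is due
to Demaine and Langerman \cite{DL}. So is the small ``staple'' tile,
which Stade \cite{Stade} used to encode general edge rules. These
constructions do not produce Ammann bars. The extra difficulty is that
all copies of a tile carry the same bars, and that the tiles which store
information must not be crossed by any line.

Section~\ref{sec:SL} recalls Sturmian lattices and \S\ref{sec:main}
states the two theorems. The six tiles are constructed in
\S\ref{sec:construction}, which ends with examples, and
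\S\ref{sec:poly} treats polygons. The simulation theorem, needed only in
\S\ref{sec:poly}, is the one result that we quote without proof.

\section{Sturmian lattices}
\label{sec:SL}

\subsection*{Tiles and tilings}
As in \cite{AHI}, a \emph{tile} is a compact subset of $\R^2$ that is
the closure of its interior, and it need not be connected. A tile may
carry finitely many segments, its \emph{bars}, each lying in the
interior of the tile except for finitely many points. A \emph{tiling} by
a finite set $\AA$ of tiles is a covering of the plane by isometric
copies of them with disjoint interiors. Every tiling is locally finite.
Reflections are allowed, and no matching rule is imposed unless we say
so. In particular we do not require the bars to continue across edges.

\subsection*{Sturmian lattices}
We use the triangular coordinates
\[
a=y,\qquad b=-(\sqrt3x+y)/2,\qquad c=(\sqrt3x-y)/2
\]
of \cite{AHI}, so that $a+b+c=0$. A point or vector is written $(a,b)$,
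and its Euclidean length is given by
\begin{equation}
\label{eq:norm}
\abs{(a,b)}^2=\tfrac43(a^2+ab+b^2).
\end{equation}

\begin{defn}[\cite{AHI}]
Let $(a(i))$, $(b(j))$, $(c(k))$ be bi-infinite real sequences whose
consecutive differences, the \emph{gaps}, are at least $1$. The lines
$a=a(i)$, $b=b(j)$, $c=c(k)$ form a \emph{Sturmian lattice} if
$\abs{a(i)+b(j)+c(k)}=1/2$ whenever $i+j+k=0$.
\end{defn}

Congruent copies of such a family are also called Sturmian lattices.
The triangles bounded by three lines with $i+j+k=0$ are the \emph{tiny
triangles}.

\subsection*{Cells and signs}
Put $A_i=a(i+1)-a(i)$ and $B_j=b(j+1)-b(j)$. The \emph{cell} $Q_{ij}$ is
the parallelogram $[a(i),a(i+1)]\times[b(j),b(j+1)]$, and
$(a(i),b(j))$ is its \emph{origin}. The \emph{signs}
$s_{ij}=-a(i)-b(j)-c(-i-j)\in\{\pm1/2\}$ satisfy
\begin{equation}
\label{eq:signs}
A_i+s_{i+1,j}=B_j+s_{i,j+1}.
\end{equation}
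Call this common value $C_{ij}$. In coordinates based at the origin of
$Q_{ij}$, the line $c=c(-i-j-1)$ has the equation $a+b=C_{ij}$.

Conversely, suppose that two sequences $(a(i))$, $(b(j))$ with gaps at
least $1$ and signs $s_{ij}\in\{\pm1/2\}$ satisfy \eqref{eq:signs}. Then
$a(i)+b(j)+s_{ij}$ depends only on $i+j$, and we may call it $-c(-i-j)$.
The gaps of $c$ are the numbers $A_i+s_{i+1,j}-s_{ij}$. So we obtain a
Sturmian lattice as soon as these are at least $1$, for instance when
all $A_i\ge2$.

\subsection*{Slope}
A Sturmian lattice has \emph{passage} $\kappa$ and \emph{slope}
$\alpha\in(0,1)$ if all its gaps are $\kappa$ or $\kappa+1$, and the
larger gap has frequency $\alpha$ in each direction. An example, for any
$\kappa\ge1$, is
\begin{equation}
\label{eq:standard}
a(i)=b(i)=i\kappa+\floor{i\alpha},\qquad
c(k)=k\kappa+\ceil{k\alpha}+\tfrac12 .
\end{equation}
The following facts are essentially in \cite{AHIfull}.

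\begin{lem}
\label{lem:mean}
Every Sturmian lattice has a \emph{mean gap} $d$ such that
\begin{equation}
\label{eq:mean}
\abs{a(i+n)-a(i)-nd}\le1\qquad(i,n\in\Z),
\end{equation}
and the same holds for $b$ and $c$. If all $A_i$ and $B_j$ lie in
$\{\kappa,\kappa+1\}$ and $\alpha=d-\kappa\in(0,1)$, then the lattice has
passage $\kappa$ and slope $\alpha$. If moreover $\alpha$ is irrational,
the lattice has no nonzero period.
\end{lem}

\begin{proof}
Comparing the triples $(i+n,j,k)$ and $(i,j+n,k)$ with $k=-i-j-n$ gives
\begin{equation}
\label{eq:balance}
\bigl(a(i+n)-a(i)\bigr)-\bigl(b(j+n)-b(j)\bigr)\in\{-1,0,1\},
\end{equation}
and likewise for the other pairs of directions. For $n\ge1$, average
over $j=0,n,\dots,(m-1)n$ and let $m\to\infty$. The upper and lower
limits of $b(N)/N$ are then both within $1/n$ of $(a(i+n)-a(i))/n$.
Hence they are equal to one number $d$, and \eqref{eq:mean} follows. By
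symmetry it holds for $b$ and $c$, with the same $d$.

If $\kappa<d<\kappa+1$, both values occur among the $A_i$. Then
\eqref{eq:balance} for $a$ and $c$, with $n=1$, puts every gap of $c$ in
$\{\kappa,\kappa+1\}$. The larger gap has frequency $d-\kappa$. Finally,
a period with nonzero $a$- or $b$-coordinate makes $(A_i)$ or $(B_j)$
periodic, and then $\alpha$ is rational.
\end{proof}

\section{The main theorems}
\label{sec:main}

We say that a tile set $\AA$ \emph{enforces the slope} $\alpha$ if it has
a tiling, and in each of its tilings the union of the bars is a Sturmian
lattice of slope $\alpha$. No conjugate slope is allowed. By
Lemma~\ref{lem:mean}, a tile set that enforces an irrational slope is
aperiodic.

\begin{thm}
\label{thm:main}
There are five fixed tiles, three Nuts and two Washers, with the
following property. For every irrational $\alpha\in(0,1)$, these tiles
and one Bolt, made of two unit half-disks with centers at distance
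$2(20+\alpha)/\sqrt3$, form an aperiodic tile set $\AA(\alpha)$ that
enforces the slope $\alpha$. The patterns of bars in its tilings are
exactly the Sturmian lattices of passage $20$ and slope $\alpha$.
\end{thm}

For quadratic $\alpha$, the expansion constant in \cite[Theorem~3]{AHI}
is defined through the lattice and not through the tiles, so that part
of their statement carries over unchanged.

A real number is \emph{computable} if some algorithm approximates it by
rationals to any prescribed accuracy.

\begin{thm}
\label{thm:poly}
For an irrational $\alpha\in(0,1)$ the following are equivalent.
\begin{enumerate}
\item $\alpha$ is computable.
\item The slope $\alpha$ is enforced by four simple polygons, one
carrying a single bar and the others none.
\item The slope $\alpha$ is enforced by finitely many tiles, each with
connected interior.
\item The slope $\alpha$ is enforced by finitely many tiles, each a
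finite union of triangles.
\end{enumerate}
\end{thm}

In (3) and (4) the tiles may have arbitrary real dimensions, and their
tilings are not assumed to be edge-to-edge.

\section{Construction of the tile sets}
\label{sec:construction}

In this section $\kappa=20$, and we prove Theorem~\ref{thm:main}.

\subsection*{Teeth}
We replace matching rules by bumps and dents in the usual way, and the
following version is easy to verify. A \emph{tooth} is a small right
triangle whose short leg lies in the interior of a straight edge of a
tile. Its \emph{tip} is the opposite vertex. A tooth added to the tile is
a \emph{spike}, and a tooth removed from it is a \emph{notch}.

\begin{lem}
\label{lem:teeth}
Consider finitely many tiles, each bounded by disjoint simple closed
curves made of finitely many segments and circular arcs. Let
$0<\theta_0<\pi/8$. Suppose that all tip angles of teeth lie in
$[\theta_0,2\theta_0)$, that teeth with equal tip angles are congruent,
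and that all interior angles other than tips of spikes are at least
$2\theta_0$. Then in any tiling each notch coincides with a spike of
another tile.
\end{lem}

\begin{proof}
The tip of a notch leaves a sector of angle $\theta<2\theta_0$ to the
other tiles. Only one corner fits there, and it is the tip of a spike of
angle $\theta$. If this spike does not coincide with the notch, its long
leg runs along the hypotenuse of the notch, which is longer. At the foot
of that leg the two tiles have angles $3\pi/2$ and $\pi$, so they overlap.
\end{proof}

Teeth are scalene, so the position of one tooth determines the position
of the tile that carries it.

\subsection*{Nuts}
Our Nuts are a variant of those in \cite{AHI}, with two holes instead of
one. There are six triples $(A,B,C)$ with $A,B\in\{\kappa,\kappa+1\}$ and
$\abs{C-A}=\abs{C-B}=1/2$. For each of them take the convex hexagon
$H(A,B,C)$ with vertices
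\[
(1,1),\ (A-1,-1),\ (A+1,1),\ (A-1,B-1),\ (1,B+1),\ (-1,B-1).
\]
We call $(0,0)$ its origin. Its bars are its intersections with the five
lines
\[
a=0,\quad a=A,\quad b=0,\quad b=B,\quad a+b=C.
\]
Its edges receive the following labels.
\begin{itemize}
\item The \emph{bottom} and \emph{top} edges, centered at $(A/2,0)$ and
$(A/2,B)$, have the label $A$.
\item The \emph{left} and \emph{right} edges, centered at $(0,B/2)$ and
$(A,B/2)$, have the label $B$.
\item The two \emph{short} edges, centered at $(A,0)$ and $(0,B)$, have
the labels $C-A$ and $C-B$ respectively.
\end{itemize}
Thus the edges fall into six \emph{classes}, given by one of these three
kinds and a label. Edges of one class are translates of each other.

For any sequences $(a(i))$, $(b(j))$ with gaps in $\{\kappa,\kappa+1\}$,
hexagons with parameters $A_i,B_j$ and origins $(a(i),b(j))$ tile the
plane. Indeed, they arise from the cells by splitting each vertex $p$
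into the short edge from $p-(1,1)$ to $p+(1,1)$. If the sequences belong
to a Sturmian lattice and we use $H(A_i,B_j,C_{ij})$, then adjacent
labels agree by \eqref{eq:signs}. The bars then make up exactly the
lattice, because no further line meets a hexagon, on which
$2\le a+b\le A+B-2$.

The map $\sigma(a,b)=(-b,-a)$ is a reflection, by \eqref{eq:norm}. It
sends $H(A,B,C)$, with its bars, to a translate of $H(B,A,A+B-C)$. It
groups the six hexagons into three pairs, and the six classes of edges
into three pairs. From each pair of classes choose one, and give its
edges two teeth, one on each side, placed in the same way on all edges
of the class. Use the images under $\sigma$ for the other class. We take
the teeth small and away from the bars, with six different tip angles in
$[\theta_0,2\theta_0)$ for a small $\theta_0$. Every edge now has one
spike and one notch.

Finally, remove the two open disks of radius $3$ centered at $(A/3,B/3)$
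and $(2A/3,2B/3)$. They lie well inside the box $[1,A-1]\times[1,B-1]$,
which is contained in the hexagon. Their centers are at distance at
least $(A+B)/6-1/2>3$ from the line $a+b=C$, so the holes meet no bar.
The six resulting shapes are the \emph{standard Nuts}. They are permuted
by $\sigma$ up to translation, so they are copies of only three tiles,
the \emph{Nuts} (Figure~\ref{fig:nuts}).

\subsection*{Washers and Bolts}
The \emph{outer Washer} is a disk of radius $3$ with a circular hole of
radius $2$. The \emph{inner Washer} is a disk of radius $2$ with a
circular hole of radius $1$. In both, the center of the hole is at
distance $1/2$ from the center of the disk. When both are placed in a
hole of a Nut they leave a unit disk uncovered, which we call a
\emph{pin}. The displacement from the center of the hole to the center
of the pin is a sum of two arbitrary vectors of length $1/2$. Therefore
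\begin{equation}
\label{eq:play}
\text{the possible displacements are exactly the vectors of length at most $1$.}
\end{equation}

Put $d=\kappa+\alpha$. Take two unit disks with centers at distance
$2d/\sqrt3$, and cut each along the diameter perpendicular to the line of
centers. The \emph{Bolt} is the union of the two halves that face each
other. Washers and Bolts have no bars. The set $\AA(\alpha)$ consists of
the three Nuts, the two Washers and the Bolt.

\begin{figure}[htb]\centering
\begin{tikzpicture}[scale=0.17,x={(1.1547cm,0cm)},y={(0.5774cm,1cm)}]
\draw (1,1)--(19,-1)--(21,1)--(19,19)--(1,21)--(-1,19)--cycle;
\draw (21,1)--(40,-1)--(42,1)--(40,19)--(21,21)--(19,19)--cycle;
\draw[red,thick] (10,0)--(20,0)--(20,20)--(30.5,20)
 (0,10)--(0,20)--(10,20) (30.5,0)--(41,0)--(41,10)
 (20.25,0.25)--(0.25,20.25) (40.75,-0.25)--(20.25,20.25);
\foreach \p/\q/\s/\h in {6.667/6.667/-0.164/0.472, 27/6.667/0.164/0.472,
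 13.333/13.333/-0.067/0.495, 34/13.333/0.067/0.495}{
 \draw[fill=gray!15] (\p,\q) circle (3cm);
 \draw[fill=gray!45] (\p,\q) ++(\s cm,\h cm) circle (2cm);
 \draw[fill=white] (\p,\q) ++(\s cm,0cm) ++(\s cm,0cm) circle (1cm);}
\fill (6.383,6.667) ++(0cm,-1cm) arc (-90:90:1cm) -- cycle;
\fill (27.283,6.667) ++(0cm,1cm) arc (90:270:1cm) -- cycle;
\draw[dashed] (6.383,6.667)--(27.283,6.667);
\end{tikzpicture}
\caption{Two Nuts with their bars (red), the Washers (gray) and one Bolt
(black, its two halves joined by a dashed line). Teeth are omitted, and
the lines $b=\mathrm{const}$ are drawn horizontally.}
\label{fig:nuts}
\end{figure}

\subsection*{Existence of tilings}
Take any Sturmian lattice of passage $\kappa$ and slope $\alpha$, and
place the Nuts on it as above. The holes have centers
\begin{equation}
\label{eq:holes}
q^t_{ij}=\bigl(a(i)+tA_i,\ b(j)+tB_j\bigr),\qquad t\in\{\tfrac13,\tfrac23\}.
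\end{equation}
By \eqref{eq:mean} there is $\eta\in\R$ with
$\abs{a(i)-id-\eta}\le1/2$ for all $i$. The point
\[
z^t_{ij}=\bigl((i+t)d+\eta,\ b(j)+tB_j\bigr)
\]
is then at distance at most $1/\sqrt3$ from $q^t_{ij}$. By
\eqref{eq:play} we can turn the Washers so that the pin is centered at
$z^t_{ij}$. The vector $z^t_{i+1,j}-z^t_{ij}=(d,0)$ has length
$2d/\sqrt3$, so one Bolt fits between each such pair of pins. These
Bolts fill all the pins, and we obtain a tiling whose bars form the
given lattice.

\subsection*{Rigidity and aperiodicity}
Now consider an arbitrary tiling by $\AA(\alpha)$.

\emph{Step 1: the circles.} A circular arc in the boundary of a tile is
covered by finitely many boundary segments and arcs of other tiles.
Apart from finitely many points, it is therefore covered by arcs of the
same circle, belonging to tiles on the opposite side. For each radius
$1,2,3$, the convex arcs occur on just one kind of tile, and the concave
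arcs only on the next kind in the list: Bolt, inner Washer, outer
Washer, Nut. Hence every Bolt has its halves in inner Washers, every
inner Washer lies in an outer Washer, and every outer Washer lies in a
hole of a Nut. In particular a Nut occurs.

Conversely, every hole of a Nut contains both Washers, and its pin is
filled by two complementary half-disks. Their two Bolts leave the pin in
opposite directions. So the center of any pin belongs to a progression
\begin{equation}
\label{eq:ruler}
z_n=z_0+nv\quad(n\in\Z),\qquad \abs v=2d/\sqrt3,
\end{equation}
of centers of pins.

\emph{Step 2: the Nuts.} After an isometry, some Nut is a translate of a
standard one. Consider any edge of such a Nut. By Lemma~\ref{lem:teeth}
its notch is filled by a spike of another Nut. On the standard Nuts,
each spike with this tip angle is a translate of the notch or of its
image under $\sigma$. Since $\sigma$ permutes the standard Nuts, we may
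write the neighbor as an isometric image of a standard Nut on which the
spike is a translate of the notch. The isometry is then a translation.
Thus the neighbor is again a translate of a standard Nut, and the two
hexagons share a whole edge, of the same class.

It follows that a Nut with origin $p$ and parameters $A,B$ has a right
neighbor with origin $p+(A,0)$ and the same $B$, and a top neighbor with
origin $p+(0,B)$ and the same $A$. These two moves are invertible, by
the left and bottom edges. They commute, since both orders lead to a Nut
with origin $p+(A,B)$, and distinct translated standard Nuts with the
same origin would overlap. We obtain Nuts $H(A_i,B_j,C_{ij})$ with
origins $(a(i),b(j))$, for $(i,j)\in\Z^2$. Their hexagons cover the
plane, so there is no room for another Nut. The labels of the short
edges agree, that is, $C_{ij}-A_i=C_{i+1,j-1}-B_{j-1}$. Calling this
number $s_{i+1,j}$, we get \eqref{eq:signs}. Hence the bars form a
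Sturmian lattice with $A_i,B_j\in\{20,21\}$. Let $d'\in[20,21]$ be its
mean gap.

\emph{Step 3: the measurement.} Translate so that $a(0)=b(0)=0$. By
\eqref{eq:mean}, both coordinates of $q^t_{ij}-d'(i+t,j+t)$ are at most
$1$ in absolute value, so this vector has length at most $2$. The points
$d'(i+t,j+t)$ belong to
\[
\Lambda=\Z\,d'(\tfrac13,\tfrac13)+\Z\,d'(\tfrac23,-\tfrac13).
\]
This is an equilateral triangular lattice. Its shortest nonzero vectors
have length $\mu=2d'/3>12$, and the next lengths are $\sqrt3\mu$ and
$2\mu$.

By \eqref{eq:play}, each $z_n$ in \eqref{eq:ruler} is within distance
$3$ of a point $\lambda_n\in\Lambda$. The vector
$\lambda_{n+1}-2\lambda_n+\lambda_{n-1}\in\Lambda$ has length at most
$12$, so it is zero. Thus $(\lambda_n)$ is an arithmetic progression at
bounded distance from $(z_n)$, and therefore $v\in\Lambda$. But
\[
\frac{\abs v}{\mu}=\sqrt3\,\frac{d}{d'}
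\in\Bigl[\tfrac{20}{21}\sqrt3,\ \tfrac{21}{20}\sqrt3\Bigr]\subset(1,2).
\]
So $\abs v=\sqrt3\mu$, which means $d'=d$. By Lemma~\ref{lem:mean} the
lattice has passage $20$ and slope $\alpha$, and it has no nonzero
period. This proves Theorem~\ref{thm:main}. \qed

\subsection*{Examples}
For $\alpha=\sqrt6-2$, the example in \cite{AHI} has three Nuts and $29$
patch-tiles. Here the patch-tiles are replaced by the two Washers and a
Bolt whose centers are $23.61\ldots$ apart. The slopes
$(5\mp\sqrt5)/10$ are conjugate and both lie in $(0,1)$, so no rational
equation distinguishes them. They are enforced separately by the
distances $23.41\ldots$ and $23.92\ldots$. The distance
$2(17+\pi)/\sqrt3$ enforces the slope $\pi-3$.

\section{Polygonal tile sets}
\label{sec:poly}

We now prove Theorem~\ref{thm:poly}. Clearly (2) implies (3) and (4). To
show that (1) implies (2), we fix a computable irrational $\alpha$ and
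pass from Wang tiles to marked faces, then to triangles and a rhombus,
and then to three and four polygons. The last subsection shows that (3)
or (4) implies (1).

\subsection*{Wang tiles}
We use the simulation theorem in the following form.

\begin{thm}[{\cite[Theorem~10]{DRS}; see also \cite{AS}}]
\label{thm:sim}
Let $Z\subset\{0,1\}^{\Z}$ be the set of words that avoid a computably
enumerable list of finite words. Then there are a subshift of finite
type on $\Z^2$ and a letter-to-letter map sending it onto the set of
arrays $(u_i)_{(i,j)\in\Z^2}$ with $u\in Z$.
\end{thm}

Forbid each word in which the number of $1$'s differs from $\alpha$ times
the length by more than $1$. This list is enumerable, and every $u\in Z$
has frequency $\alpha$. To the configurations given by
Theorem~\ref{thm:sim}, adjoin a word $(v_j)\in\{0,1\}^{\Z}$, constant in
$i$, and signs with $u_i+s_{i+1,j}=v_j+s_{i,j+1}$. The result is still of
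finite type, and it is nonempty by \eqref{eq:standard}.

Recoding by large overlapping blocks turns it into a set of Wang tiles
with the following properties. Each tile $w$ determines letters $u,v$
and four corner signs $s_{00},s_{10},s_{01},s_{11}$ with
$u+s_{10}=v+s_{01}$. The color of a vertical edge determines $v$ and the
signs at its two ends. The color of a horizontal edge determines $u$ and
the signs at its two ends. For any $\kappa\ge2$, by \eqref{eq:signs} and
Lemma~\ref{lem:mean}, each Wang tiling gives a Sturmian lattice of slope
$\alpha$ with $A_i=\kappa+u_i$ and $B_j=\kappa+v_j$.

\subsection*{Marked faces}
Regard the Wang tiles, the vertical colors and the horizontal colors as
three disjoint sets of \emph{labels}, and number all labels from $1$ to
$n$. Only now choose an integer $\kappa\ge2$ with $6(\kappa-1)>2n$. The
\emph{grid} is the triangular grid of lines on which $a$, $b$ or $c$ lies
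in $\frac16\Z$, and a \emph{step} is one of its edges.

For a Wang tile $w$ put $A=\kappa+u$, $B=\kappa+v$, $C=A+s_{10}$ and
$Q(w)=[0,A]\times[0,B]$. Define two convex polygons
\begin{align*}
F^-(w)&=Q(w)\cap\{s_{00}\le a+b\le C\},\\
F^+(w)&=Q(w)\cap\{C\le a+b\le A+B+s_{11}\}.
\end{align*}
These polygons and the tiny triangle are our \emph{faces}. Each
$F^\pm(w)$ has three \emph{long} sides of at least $6(\kappa-1)$ steps.
Its other sides, like those of the tiny triangle, are \emph{short} and
have three steps. Label the common long side of $F^-(w)$ and $F^+(w)$ by
$w$. Label each other long side by the color of the edge of $Q(w)$ that
contains it.

We mark one grid point in the interior of every side. Fix a positive
direction for each of the three families of lines. A long side with
label number $k$ is marked $k$ steps from its initial end. For short
sides we go counterclockwise around the face, and put the mark after one
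step on the tiny triangle and after two steps on $F^\pm(w)$. A tiling by
rotated and translated copies of the faces is \emph{good} if it is
side-to-side and the marks on adjacent sides coincide.

\begin{lem}
\label{lem:faces}
Good tilings exist, and in each of them the sides of the faces form a
Sturmian lattice of slope $\alpha$.
\end{lem}

\begin{proof}
The lattice of a Wang tiling cuts the plane into faces. Every side of a
tiny triangle meets a short side of some $F^\pm(w)$, and conversely. So
this tiling is good.

In a good tiling two tiny triangles are never adjacent. Hence some
$F^\pm(w)$ occurs, and after a rotation we may assume that it is only
translated. The mark of a long side is nearer to the initial end, so it
determines the label and the direction of the side. The face across this
side has the same label, and hence the side belongs to the same family
of lines. That face is therefore also only translated, and it is of the
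opposite type, $+$ or $-$.

Across the side labelled $w$, we find that $F^-(w)$ and $F^+(w)$ occur
together in one translate of $Q(w)$. The position of any other long side
within its edge of $Q(w)$ depends only on the color of that edge. So the
cell has four neighboring cells, which meet it along whole edges with
equal colors. As in Step~2 of \S\ref{sec:construction}, the moves to the
right and to the top are invertible and commute. The cells thus form a
Wang tiling. Their faces $F^\pm$ cover everything except the tiny
triangles of its lattice, and each of those must be a single face.
\end{proof}

\subsection*{Triangles and a rhombus}
For the next two lemmas we allow matching rules. The boundary of each
polygon is divided into named edges, and angles equal to $\pi$ are
permitted. An \emph{edge rule} is a list of allowed pairs of edges of
equal length. A \emph{legal tiling} uses rotated and translated copies
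only, and each edge in it coincides with an edge of another tile, the
two forming an allowed pair. We say that a rule enforces the slope
$\alpha$ if its legal tilings do so in the sense of \S\ref{sec:main}.

\begin{lem}
\label{lem:rhombus}
The slope $\alpha$ is enforced by an edge rule on finitely many
equilateral triangles without bars and one rhombus $X$, all with the same
side length. The only bar of $X$ is its long diagonal.
\end{lem}

\begin{proof}
To each step attach the rhombus that has this step as long diagonal and
the centers of the two adjacent grid triangles as its other vertices.
These rhombi tile the plane. Two of them share a side exactly when their
steps belong to a common grid triangle. Let $X$ be such a rhombus with
its long diagonal as a bar. We draw an arrow on the bar to tell the four
sides apart.

For each marked face $F$ we form a patch $P(F)$. On every step in the
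boundary of $F$ put a copy of $X$, with the arrow pointing away from the
mark of that side. On every step in the interior of $F$ put a
\emph{private} rhombus, which is a new tile without bar that is used
nowhere else. Allow two sides to meet exactly when they meet in some
$P(F)$. A good tiling then gives a legal one.

Conversely, in a legal tiling any two adjacent rhombi sit on a common
grid, so all of them do. Each side of a private rhombus has only one
allowed partner. The grid triangles of a face $F$ are connected through
its interior steps, so one private rhombus of $F$ forces a whole copy of
$P(F)$. Two copies of $X$ are adjacent in $P(F)$ only at a corner of
$F$, and both arrows point to that corner. Three copies of $X$ therefore
cannot lie on one grid triangle, since an arrow cannot point to both of
its ends. Thus every grid triangle lies in a copy of a face whose whole
patch occurs. These copies tile the plane, because their interiors are
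the components of the complement of the bars.

Suppose that a corner $p$ of one face lies in the interior of a side of
another face $F$. Then all faces at $p$ other than $F$ have corners at
$p$. The two steps of that side adjacent to $p$ thus have arrows
pointing to $p$. This is impossible, since along a side of $F$ all arrows
point away from the mark. So the tiling by faces is side-to-side. The
arrows determine the marks, so it is good, and Lemma~\ref{lem:faces}
applies.

Finally, cut each private rhombus into two equilateral triangles, and
allow the two new sides to meet only each other.
\end{proof}

\subsection*{Three polygons}
The next step adapts the wheel of Demaine and Langerman \cite{DL}.

\begin{lem}
\label{lem:wheel}
The slope $\alpha$ is enforced by an edge rule on three simple polygons:
the rhombus $X$ and two polygons without bars.
\end{lem}

\begin{proof}
Let $\Delta_1,\dots,\Delta_m$ be the triangles of
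Lemma~\ref{lem:rhombus}, where $m\ge3$, and put $\delta=2\pi/(3m)$. In a
triangle $\Delta$ of the same size, let the \emph{wheel} $W$ be the
regular $3m$-gon that has the same incircle and has one side in the
middle of each side of $\Delta$. Number the sides of $W$
counterclockwise, and let the sides $j$, $j+m$, $j+2m$ represent the
three sides of $\Delta_j$ in counterclockwise order.

The rest of $\Delta$ consists of three rotated copies of a polygon $Y$.
It is bounded by two \emph{legs} on the boundary of $\Delta$ and a
\emph{chain} of $m-1$ edges along $W$. Its angles are $\delta$ at the
ends of the chain and $\pi+\delta$ at the inner vertices of the chain.
Each side of $\Delta$ is divided, counterclockwise, into a first leg, a
\emph{window} and a last leg. Divide the sides of $X$ in the same way.
We allow the following pairs:
\begin{itemize}
\item a first leg and a last leg;
\item an edge of the chain and any side of $W$;
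\item two edges, each a side of $W$ or a window of $X$, that represent
a pair allowed in Lemma~\ref{lem:rhombus}.
\end{itemize}
Subdividing a legal tiling of Lemma~\ref{lem:rhombus} gives a legal
tiling by $X$, $Y$, $W$.

Conversely, take a legal tiling by $X$, $Y$, $W$. At an inner vertex of a
chain, $Y$ and a wheel fill the full angle. So the whole chain of each
$Y$ runs along one wheel. Call a side of a wheel \emph{open} if it meets
no chain. Two consecutive sides cannot both be open. Otherwise the tiles
across them would be convex, hence distinct, and the angles at the
common vertex would add up to at least $3(\pi-\delta)>2\pi$.

Let $p$ be an end of a chain. The leg of $Y$ at $p$ meets another leg,
whose end adjacent to the window is also $p$. That leg belongs either to
$X$, which has angle $\pi$ at $p$, or to another $Y$, which has angle
$\delta$ and is followed by its own wheel. In both cases the angles at
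$p$ already add up to $2\pi$. So the next side of the first wheel meets a
window of $X$ or a side of a wheel, and it is open.

Around every wheel, chains thus alternate with single open sides. The
open sides are numbered $j$, $j+m$, $j+2m$ for some $j$, and the wheel
with its three copies of $Y$ forms a copy of $\Delta_j$. These triangles
and the copies of $X$ meet window to window, hence side to side, and
they obey the rule of Lemma~\ref{lem:rhombus}.
\end{proof}

\subsection*{The fourth polygon}
We remove the edge rule by means of a staple, following the idea of
\cite{DL,Stade}. Our staple is a small regular octagon. It does not tile
the plane by itself, since no sum of angles $3\pi/4$ and $\pi$ that
includes $3\pi/4$ equals $2\pi$.

List the pairs of edges of $X$, $Y$, $W$ that are not allowed as
$\{e_k,e_k'\}$, $1\le k\le r$. The list includes all pairs of unequal
length, and $e_k=e_k'$ may occur. On each edge let $t$ be the
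counterclockwise arc length from the midpoint, and fix a small
$\varepsilon>0$. At every position $t=\pm k\varepsilon$, $1\le k\le r$,
center a staple, much smaller than $\varepsilon$, with a long diagonal on
the edge. Add its outer half to the polygon at $t=k\varepsilon$ on $e_k$
and at $t=-k\varepsilon$ on $e_k'$. At all other positions remove its
inner half.

When two edges are put together with a common midpoint and opposite
directions, $t$ is identified with $-t$. Two added halves then face each
other somewhere if and only if the pair is not allowed, and in that case
the tiles overlap. At any other position the edges either fit exactly or
leave a hole in the shape of a staple.

Also give each edge the same small, sharp spike at $t=(r+1)\varepsilon$,
and the notch obtained from it by the half-turn about the midpoint. We
claim that the three modified polygons and the staple enforce the slope
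$\alpha$. They have a tiling: modify a legal tiling and fill the holes
with staples.

Any tiling by the four shapes contains a modified polygon. By
Lemma~\ref{lem:teeth}, the notch on each of its edges is filled by the
spike on an edge of another modified polygon. This determines the
position of the second polygon. It has the same handedness, and the two
edges have the same midpoint and opposite directions. As the tiles do
not overlap, the pair is allowed, and so the two edges coincide.

Now discard the staples and undo the modifications. The edges of the
resulting polygons are matched in pairs, with the two polygons on
opposite sides. Hence the number of polygons covering a point is
constant off the edges. It equals $1$ at a point deep inside a polygon,
because the modifications are small. So the polygons tile the plane, all
with the same handedness, and they form a legal tiling or its mirror
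image. The bars have not changed, and Lemma~\ref{lem:wheel} proves the
claim. Thus (1) implies (2).

\subsection*{Computability}
Assume that $\AA$ enforces the slope $\alpha$ and is as in (3) or (4).
Let $\kappa$ be the passage of one of its tilings. Let $\Omega$ be the
set of tilings by $\AA$ whose bars form a Sturmian lattice in the
directions of \S\ref{sec:SL} with all gaps in $\{\kappa,\kappa+1\}$. All
these lattices have mean gap $\kappa+\alpha$. We shall use that a point
of the lattice in the interior of a tile lies on a bar of that same
tile, since it belongs to no other tile.

In case (3) call a tile \emph{anchored} if it has a bar. In case (4) call
every tile anchored. A tile that is not anchored has a connected interior
that misses the lattice, so it lies in a single cell.

\begin{lem}
\label{lem:finite}
In tilings of $\Omega$, the anchored tiles that meet the interior of a
cell have only finitely many possible positions relative to its origin.
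\end{lem}

\begin{proof}
In case (3), cut the union of the bars of each tile at finitely many
points into open \emph{elementary segments}. We choose them to lie in the
interior of the tile and to meet no bar of that tile in another
direction. In a tiling of $\Omega$ the elementary segments are disjoint,
they cover the lattice up to a discrete set, and none contains a
crossing of two lines. So the distance along its line from an elementary
segment to the nearest crossing is a bounded sum of lengths of
elementary segments. It takes finitely many values. The crossings within
a bounded distance of a cell also have finitely many possible positions.
One elementary segment determines its tile up to finitely many choices,
and the lemma follows.

In case (4), cut each tile into triangles whose interiors meet no bar.
Every cell is then dissected into copies of finitely many triangles.
There are only finitely many such dissections. Indeed, suppose some
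triangles have been placed. Take an extreme point $p$ of the convex hull
of the closure of the uncovered part, and a boundary edge of that part
issuing from $p$. The triangle that borders this edge at $p$ has a vertex
at $p$ and a side along the edge, which leaves finitely many choices.
The number of triangles is bounded by comparing areas. One triangle
determines its tile up to finitely many choices.
\end{proof}

Define the \emph{symbol} of a cell to consist of its two gaps, its four
corner signs and the anchored tiles meeting its interior, all relative
to its origin. By Lemma~\ref{lem:finite} there are finitely many symbols.
Choose $R\ge2$ so large that any two cells met by one tile lie in a
common $R\times R$ block. Let $\Sigma$ be the subshift of finite type
consisting of the arrays of symbols all of whose $R\times R$ blocks
occur in $\Omega$.

Every element of $\Sigma$ comes from a tiling in $\Omega$. Its gaps and
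signs satisfy \eqref{eq:signs} and define a Sturmian lattice with gaps
in $\{\kappa,\kappa+1\}$. Place all the tiles listed in the symbols. By
the choice of $R$, a placed tile is listed by every cell whose interior
it meets. Hence on each $2\times2$ block of cells the placed tiles agree
with the anchored tiles of some tiling in $\Omega$. So they do not
overlap, and their bars form exactly the lattice. The rest of each cell
can be filled by tiles that are not anchored, as in any tiling where its
symbol occurs.

We finish with the usual compactness argument, compare \cite{FS}. Fix
$n\ge1$, and let $h$ be the number of large gaps among
$A_0,\dots,A_{n-1}$. By \eqref{eq:mean}, $\abs{h-n\alpha}\le1$ on
$\Sigma$. For $N\ge n+R$, let $H_N$ be the set of values of $h$ on the
patterns on $[-N,N]^2$ all of whose $R\times R$ blocks are allowed. The
set $H_N$ can be computed from the finite list of allowed blocks. It
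contains the values of $h$ on $\Sigma$, and by compactness it contains
no others when $N$ is large. Search for an $N$ with
$\max H_N-\min H_N\le2$. The search ends, and then every $h\in H_N$
satisfies $\abs{h/n-\alpha}\le3/n$. So $\alpha$ is computable, and
Theorem~\ref{thm:poly} is proved. \qed

\medskip
The last argument only looks at tilings that carry a Sturmian lattice.
It therefore remains valid if the continuation of the bars is imposed as
a matching rule, as it is in \cite{AHI}. We do not know whether the
numbers six and four can be lowered.

\begin{thebibliography}{99}
\bibitem{AA} S.~Akiyama and Y.~Araki, \emph{An alternative proof for an
aperiodic monotile}, arXiv:2307.12322.
\bibitem{AHI} S.~Akiyama, T.~Hamada and K.~Ito, \emph{Revisiting Ammann
bars: new aperiodic tile sets}, arXiv:2607.14693.
\bibitem{AHIfull} S.~Akiyama, T.~Hamada and K.~Ito, \emph{Sturmian
lattices and aperiodic tile sets}, arXiv:2506.19362.
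\bibitem{AS} N.~Aubrun and M.~Sablik, \emph{Simulation of effective
subshifts by two-dimensional subshifts of finite type}, Acta Appl. Math.
\textbf{126} (2013), 35--63.
\bibitem{Berger} R.~Berger, \emph{The undecidability of the domino
problem}, Mem. Amer. Math. Soc. \textbf{66} (1966).
\bibitem{DL} E.~D.~Demaine and S.~Langerman, \emph{Tiling with three
polygons is undecidable}, SoCG 2025, LIPIcs \textbf{332}, Article 39;
arXiv:2409.11582.
\bibitem{DRS} B.~Durand, A.~Romashchenko and A.~Shen, \emph{Fixed-point
tile sets and their applications}, J. Comput. System Sci. \textbf{78}
(2012), 731--764; arXiv:0910.2415.
\bibitem{FS} T.~Fernique and M.~Sablik, \emph{Weak colored local rules
for planar tilings}, Ergodic Theory Dynam. Systems \textbf{39} (2019);
arXiv:1603.09485.
\bibitem{GS} B.~Gr\"unbaum and G.~C.~Shephard, \emph{Tilings and
Patterns}, W.~H.~Freeman, New York, 1987.
\bibitem{KLM} J.~Kari, S.~Labb\'e and P.~Mostert, \emph{An aperiodic set
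of Wang tiles for every quadratic irrational}, arXiv:2606.24693.
\bibitem{SMKGS} D.~Smith, J.~S.~Myers, C.~S.~Kaplan and
C.~Goodman-Strauss, \emph{An aperiodic monotile}, Combin. Theory
\textbf{4} (2024); arXiv:2303.10798.
\bibitem{Stade} J.~Stade, \emph{Two tiling is undecidable},
arXiv:2506.11628.
\end{thebibliography}

\end{document}
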